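\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}
\newcommand{\hyp}{{}_r\Phi_s}

\title[The annihilators of the Macdonald hypergeometric series]{All $q$-Difference Equations of the Macdonald Hypergeometric Series ${}_r\Phi_s(x;q,t)$ and ${}_r\Phi_s(x,y;q,t)$}
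\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
H.~Chen recently characterized Macdonald's series ${}_r\Phi_s(x;q,t)$ and ${}_r\Phi_s(x,y;q,t)$ by $q$-difference equations, for generic parameters and subject to symmetry, diagonality or stability conditions. We remove these side conditions, and we determine all linear $q$-difference equations with rational coefficients that the series satisfy.

Let $n$ be the number of variables and $N=\max(r,s+1)$. For two alphabets and generic parameters, two operators characterize the series and generate its annihilator, and the rank is $n!\,N^n$. For one alphabet we construct a system of $n$ equations. Whenever the denominators of the series are nonzero, the system has rank $N^n$ and the series is its only normalized formal power series solution. For $N\ge2$, the system generates the annihilator if and only if $(a_i)_\lambda\neq0$ and $(b_j/a_i)_\lambda\neq0$ for all $i$, $j$ and $\lambda$.
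\end{abstract}
\maketitle

\section{Introduction}
Much of the theory of a hypergeometric series is read off from the equations it satisfies. In several variables it is therefore important to know when a list of such equations is complete.

\subsection{The univariate case}
Given parameters $\ua=(a_1,\dots,a_r)$ and $\ub=(b_1,\dots,b_s)$, put
\[
A(z)=\prod_{i=1}^r(1-a_iz),\qquad B(z)=\prod_{j=1}^s(1-b_jz),\qquad N=\max(r,s+1).
\]
With $\tau f(x)=f(qx)$, the basic hypergeometric series
\begin{equation}\label{eq:phi}
\phi(x)=\sum_{m\ge0}c_mx^m,\qquad c_m=\frac{(a_1;q)_m\cdots(a_r;q)_m}{(b_1;q)_m\cdots(b_s;q)_m\,(q;q)_m},
\end{equation}
is annihilated by $(1-\tau)B(\tau/q)-xA(\tau)$; see \cite{GR}. This equation has three virtues. Up to a scalar, $\phi$ is its only power series solution. It has finite order $N$. Finally, outside an explicit set of parameters, every linear $q$-difference equation for $\phi$ with rational coefficients follows from it.

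\subsection{The multivariate case}
Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$. Macdonald \cite{MacII}, and with another normalization Kaneko \cite{Kan96}, introduced the series
\begin{align}
\Phi(x)=\hyp(\ua;\ub;x)&=\sum_{\lambda}\frac{(\ua)_\lambda}{(\ub)_\lambda}\,t^{n(\lambda)}\frac{P_\lambda(x)}{c'_\lambda},\label{eq:Phi}\\
\Phi(x,y)=\hyp(\ua;\ub;x,y)&=\sum_{\lambda}\frac{(\ua)_\lambda}{(\ub)_\lambda}\,t^{n(\lambda)}\frac{P_\lambda(x)P_\lambda(y)}{c'_\lambda\,P_\lambda(t^{n-1},\dots,t,1)}.\notag
\end{align}
Here $P_\lambda$ is the Macdonald polynomial; the notation is recalled in Section~\ref{sec:pre}.

Chen \cite{Chen} found characterizing equations for all $r$ and $s$, with the parameters treated as indeterminates. Theorem~A of that paper characterizes $\Phi(x,y)$ among the series of the diagonal form $\sum C_\lambda P_\lambda(x)P_\lambda(y)$. Theorems~B and~C characterize $\Phi(x)$ among symmetric series, and Theorem~B also needs a stability condition, that is, further equations in fewer variables. Each theorem rests on one operator, and one operator in several variables never defines a system of finite rank. The description of the whole ideal of annihilating operators is listed by Chen and Sahi \cite{CS}, in the Jack case, as a direction for future work.

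\subsection{Our work}
We show that all three virtues persist in $n$ variables. The \textbf{rank} of a series is the dimension of the span of its $q$-shifts over the rational functions.

For two alphabets, let $\mathcal A$ be Chen's operator and $D_1$ the first Macdonald operator. Theorem~\ref{thm:A} says that, for generic parameters, $\mathcal A$ and $D_1^{(x)}-D_1^{(y)}$ characterize $\Phi(x,y)$ among all formal power series and generate its annihilator. The rank is $n!\,N^n$.

For one alphabet, we replace $\tau/q$ in the univariate equation by a matrix. Let $\tau_i$ be the $q$-shift in $x_i$, let $\theta=1/t$, and define $L_{ij}=q^{-1}\tau_i\circ C_{ij}$, where
\begin{equation}\label{eq:C}
C_{ii}=\prod_{k\neq i}\frac{x_i-\theta x_k}{x_i-x_k},\qquad
C_{ij}=\frac{(1-\theta)x_i}{x_j-x_i}\prod_{k\neq i,j}\frac{x_j-\theta x_k}{x_j-x_k}\quad(i\neq j).
\end{equation}
Let $X=\operatorname{diag}(x_1,\dots,x_n)$, let $\one$ be the column of ones, and put $B_n(z)=(1-qt^{n-1}z)B(z)$. Our operators $\E_1,\dots,\E_n$ are the entries of the column
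\begin{equation}\label{eq:system}
\E=\bigl(B_n(L)-A(L)X\bigr)\one .
\end{equation}
Assume only that no denominator $(\ub)_\lambda c'_\lambda$ in \eqref{eq:Phi} vanishes. Theorem~\ref{thm:B} says that $\Phi(x)$ is the unique formal power series with $\E F=0$ and $F(0)=1$. Neither symmetry nor stability is assumed. Theorem~\ref{thm:C} says that the system has rank $N^n$, and that for $N\ge2$ it generates the annihilator of $\Phi(x)$ if and only if
\[
(a_i)_\lambda\neq0\quad\text{and}\quad(b_j/a_i)_\lambda\neq0\qquad\text{for all }i,\ j,\ \lambda .
\]

\subsection{Related results}
For ${}_2F_1$, a system of $n$ differential equations is due to Muirhead \cite{Mui} in the zonal case, and to Yan \cite{Yan} and Kaneko \cite{Kan93} in the Jack case. Kaneko \cite{Kan96} extended these methods to ${}_2\Phi_1$. Muirhead's system for ${}_1F_1$ is studied as a $D$-module in \cite{GLS}. Equations overlapping with Chen's were obtained by Liu, Wang, Yang and Zhao \cite{LWYZ}.

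Very recently Liu \cite{Liu} treated the Jack series by means of Dunkl operators. That paper characterizes the nonsymmetric series and takes up the problem of extending the ${}_2F_1$ system to more parameters. The $q\to1$ limit of \eqref{eq:system} is of the same kind, and we claim no novelty for it. To our knowledge, the $(q,t)$-system for general $r,s$ and the determination of the annihilators are new.

Several tools are borrowed. Up to conventions, $L$ is the quantum Ruijsenaars Lax matrix, which Nazarov and Sklyanin \cite{NS} derived from a Cherednik operator; see also \cite{Cha}. Our conventions for Cherednik operators are those of Baker and Forrester \cite{BF}. The device of producing $\hyp$ from ${}_0\Phi_0$ by a diagonal operator is used in \cite{LWYZ}. The proof of Proposition~\ref{prop:upper} is in the spirit of Cherednik's passage to quantum KZ equations \cite{Cher}.

\subsection{Organization}
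Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:two} and~\ref{sec:one} treat two alphabets and one alphabet, and are independent of each other. Section~\ref{sec:related} comments on other versions of the series and on what is left open.

\section{Preliminaries}\label{sec:pre}
\subsection{Partitions and parameters}
Let $\N=\{0,1,2,\dots\}$ and let $\mathcal P_n$ be the set of partitions with at most $n$ parts. Sums over $\lambda$ run over $\mathcal P_n$. Write $a_\lambda(p)$ and $l_\lambda(p)$ for the arm and leg of a box $p$, and set
\[
(u)_\lambda=\prod_{(i,j)\in\lambda}(1-uq^{j-1}t^{1-i}),\qquad
c'_\lambda=\prod_{p\in\lambda}(1-q^{a_\lambda(p)+1}t^{l_\lambda(p)}),\qquad
n(\lambda)=\sum_i(i-1)\lambda_i .
\]
For a tuple, $(\ua)_\lambda=\prod_i(a_i)_\lambda$.

The parameters $q,t,a_i,b_j$ are nonzero elements of a field $K$ of characteristic zero. (A zero $a_i$ or $b_j$ can be deleted without changing the series.) They are \textbf{generic} if they are indeterminates and $K=\Q(q,t,\ua,\ub)$. Call $u\in K$ \textbf{regular} if $(u)_\lambda\neq0$ for all $\lambda\in\mathcal P_n$, that is,
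\[
u\notin\{q^{-k}t^m : k\ge0,\ 0\le m\le n-1\}.
\]
Put $b_0=qt^{n-1}$, so that $B_n(z)=\prod_{j=0}^s(1-b_jz)$. The parameters are \textbf{admissible} if $b_0,b_1,\dots,b_s$ are regular. This says exactly that $(\ub)_\lambda c'_\lambda\neq0$ for all $\lambda$, and it implies that $q$ is not a root of unity. Admissible parameters are \textbf{nondegenerate} if $a_i$ and $b_j/a_i$ are regular for $1\le i\le r$ and $1\le j\le s$.

\subsection{Macdonald polynomials}
Write $x'=(x_2,\dots,x_n)$. The branching rule \cite[VI, (6.24), (7.9$'$), (7.14$'$)]{Mac} reads
\begin{equation}\label{eq:branch}
P_\lambda(x)=\sum_\mu\psi_{\lambda/\mu}\,x_1^{|\lambda|-|\mu|}P_\mu(x'),\qquad
\psi_{\lambda/\mu}=\prod_p\frac{1-q^{a_\mu(p)}t^{l_\mu(p)+1}}{1-q^{a_\mu(p)+1}t^{l_\mu(p)}}\cdot\frac{1-q^{a_\lambda(p)+1}t^{l_\mu(p)}}{1-q^{a_\lambda(p)}t^{l_\mu(p)+1}} .
\end{equation}
Here $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{n-1}\ge\lambda_n$, and $p$ runs over the boxes of $\mu$ whose row meets $\lambda/\mu$ and whose column does not. For such boxes $a_\lambda(p)\ge1$ and $l_\mu(p)\le n-2$. Hence $P_\lambda$ and $\Phi(x)$ are defined for all admissible parameters, and identities for them specialize from the generic case.

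The Macdonald operators are
\[
D_l=t^{\binom l2}\sum_{|I|=l}\ \prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\prod_{i\in I}\tau_i\qquad(0\le l\le n).
\]
The eigenvalue of $D_l$ on $P_\lambda$ is $e_l(q^{\lambda_1}t^{n-1},\dots,q^{\lambda_n})$ \cite[VI, \S\S3--4]{Mac}.

\subsection{Difference operators}
Let $\D=K(x)[\tau_1,\dots,\tau_n]$ be the ring of $q$-difference operators with rational coefficients. The \textbf{order} of an operator is its total degree in the $\tau_i$. The ring $\D$ acts on the fraction field of $K[[x]]$. For a series $F$, let $\Ann F\subset\D$ be its annihilator, so that $\rank F=\dim_{K(x)}\D F$. The rank of the system defined by a left ideal $\I$ is $\dim_{K(x)}\D/\I$. For two alphabets we use the same notation with $\D=K(x,y)[\tau,\sigma]$, where $\sigma_j$ is the $q$-shift in $y_j$.

We often expand in the region $x_1\gg\dots\gg x_n$, that is, in the field $K((x_1))\cdots((x_n))$. Rational functions such as $C_{ij}$ then become elements of $\mathsf P=K[[x_2/x_1,\dots,x_n/x_{n-1}]]$.

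\subsection{Cherednik operators and the Lax matrix}
Let $s_i=(i\ i{+}1)\in S_n$. In $\D\rtimes S_n$ define
\begin{gather*}
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1),\qquad \omega=s_{n-1}\cdots s_1\tau_1,\\
Y_i=t^{i-n}T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad \Theta=x_nT_{n-1}^{-1}\cdots T_1^{-1}.
\end{gather*}
We use the following standard facts; see \cite[\S\S2, 4, 5]{BF}. The $Y_i$ commute. For every polynomial $g$,
\begin{equation}\label{eq:bern}
T_i\,g(Y)=(s_ig)(Y)\,T_i+(t-1)\Bigl(Y_i\,\frac{g-s_ig}{Y_i-Y_{i+1}}\Bigr)(Y).
\end{equation}
Moreover,
\begin{equation}\label{eq:theta}
Y_j\Theta=\Theta Y_{j+1}\quad(j<n),\qquad Y_n\Theta=q\,\Theta Y_1 .
\end{equation}
For generic $q,t$, the nonsymmetric Macdonald polynomials $E_\eta$, $\eta\in\N^n$, form a joint eigenbasis of $K[x]$ for the $Y_i$. The eigenvalue of $Y_1$ is $q^{\eta_1}t^{-\#\{k\,:\,\eta_k>\eta_1\}}$, and $\Theta E_\eta$ is a multiple of $E_{(\eta_2,\dots,\eta_n,\eta_1+1)}$. The polynomial $P_\lambda$ is a combination of the $E_\eta$ whose decreasing rearrangement $\eta^+$ is $\lambda$. For symmetric $G$ we have
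\begin{equation}\label{eq:GY}
G(Y)P_\lambda=G(q^{\lambda_1},q^{\lambda_2}t^{-1},\dots,q^{\lambda_n}t^{1-n})P_\lambda .
\end{equation}

The next lemma is the computation of \cite{NS} in our conventions.

\begin{lemma}\label{lem:lax}
Let $f$ be an element of a $\D\rtimes S_n$-module that is fixed by $S_{n-1}$, and put $f_j=(j\ n)f$. Then $Y_nf$ is fixed by $S_{n-1}$, and $q^{-1}(Y_nf)_i=\sum_jL_{ij}f_j$. Moreover $C\one=\theta^{n-1}\one$ and $CX\one=X\one$.
\end{lemma}
\begin{proof}
Let $C^{[k]}$ be the matrix \eqref{eq:C} in the variables $x_k,\dots,x_n$. We have
\[
T_k^{-1}=\frac{(1-\theta)x_k}{x_{k+1}-x_k}+\frac{x_k-\theta x_{k+1}}{x_k-x_{k+1}}s_k,\qquad
T_k^{-1}\Bigl(\frac{x_{k+1}}{x_j-x_{k+1}}\Bigr)=\frac{x_k}{x_j-x_k}\cdot\frac{x_j-\theta x_{k+1}}{x_j-x_{k+1}}\quad(j>k+1).
\]
Also $s_kf_{k+1}=f_k$, and $s_kf_j=f_j$ for $j>k+1$. Descending induction on $k$ now gives $T_k^{-1}\cdots T_{n-1}^{-1}f=\sum_{j\ge k}C^{[k]}_{kj}f_j$. Take $k=1$ and apply $\omega$ to get $Y_nf=\tau_n\sum_jC_{nj}f_j$. The first two claims follow by permuting indices. The last two are the cases $f=1$ and $f=x_n$, since $T_k^{-1}(1)=\theta$ and $T_k^{-1}(x_{k+1})=x_k$.
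\end{proof}

\section{Two alphabets}\label{sec:two}
In this section the parameters are generic. Following \cite{Chen}, let
\[
E=\frac1{q-1}\sum_i\prod_{j\neq i}\frac{tx_i-x_j}{x_i-x_j}\cdot\frac1{x_i}(\tau_i-1),\qquad
\square=\frac{t^{1-n}}{q-1}\Bigl(D_1-\frac{1-t^n}{1-t}\Bigr).
\]
For $k\ge0$ define
\[
\mathcal L_k=\ad_{-\square}^k\,B(\ad_{-\square})(E),\qquad
\mathcal R_k=\ad_{\square}^k\,A(\ad_\square)\Bigl(\frac{x_1+\dots+x_n}{1-q}\Bigr),\qquad
\mathcal A_k=\mathcal L_k^{(x)}-\mathcal R_k^{(y)} .
\]
Superscripts indicate the alphabet, and Chen's operator is $\mathcal A=\mathcal A_0$. We use two results of that paper.

First, by \cite[Theorem~A]{Chen}, $\Phi(x,y)$ is the only series $\sum C_\lambda P_\lambda(x)P_\lambda(y)$ that has constant term $1$ and is annihilated by $\mathcal A$. Second, by \cite[Proposition~1]{Chen}, which rests on \cite{Las},
\begin{equation}\label{eq:pieri}
\mathcal L_kP_\lambda=\sum_\mu\rho_{\lambda\mu}^k\,\ell_{\lambda\mu}P_\mu,\qquad
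\mathcal R_kP_\mu=\sum_\lambda\rho_{\lambda\mu}^k\,\ell'_{\lambda\mu}P_\lambda .
\end{equation}
Here $\lambda$ is obtained from $\mu$ by adding a box in some row $i$, $\rho_{\lambda\mu}=q^{\mu_i}t^{1-i}$, and $\ell_{\lambda\mu},\ell'_{\lambda\mu}$ do not depend on $k$.

\subsection{Three lemmas}
\begin{lemma}\label{lem:diag}
If $F\in K[[x,y]]$ and $D_1^{(x)}F=D_1^{(y)}F$, then $F=\sum C_\lambda P_\lambda(x)P_\lambda(y)$ for some $C_\lambda\in K$.
\end{lemma}
\begin{proof}
Let $U$ be the space of $g\in K[x]$ such that $D_1^kg$ is a polynomial for all $k$. It is graded, stable under $D_1$ and $S_n$, and contains every $P_\lambda$. Suppose $g\in U$ has lexicographic leading term $x^\mu$. Expanding in $\mathsf P$, we see that $D_1g$ has leading term $(\sum_iq^{\mu_i}t^{n-i})x^\mu$. These scalars are distinct for distinct $\mu\in\N^n$, so $D_1$ is diagonalizable on $U$ with simple spectrum. Each eigenline is $S_n$-stable, so its leading exponent is a partition $\lambda$, and it is the line of $P_\lambda$. Thus $U$ is the space of symmetric polynomials.

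We may assume that $F$ is a bihomogeneous polynomial. Then $(D_1^{(x)})^kF=(D_1^{(y)})^kF$ is polynomial both in $x$ and in $y$. Hence $F\in U\otimes U$, and comparing eigenvalues finishes the proof.
\end{proof}

\begin{lemma}\label{lem:CH}
Put $Z_l=(-t^{1-n})^lD_l$. Then $\sum_{l=0}^nZ_l\mathcal L_{k+n-l}=0$ and $\sum_{l=0}^nq^{-l}Z_l\mathcal R_{k+n-l}=0$ for all $k\ge0$.
\end{lemma}
\begin{proof}
In \eqref{eq:pieri}, $\rho_{\lambda\mu}$ is a root of both $\prod_i(z-q^{\mu_i}t^{1-i})$ and $\prod_i(z-q^{\lambda_i-1}t^{1-i})$. So both operators kill every symmetric polynomial. For generic $x$ the points $(q^{\nu_1}x_1,\dots,q^{\nu_n}x_n)$, $\nu\in\N^n$, lie in distinct $S_n$-orbits, and symmetric polynomials take arbitrary values on finitely many orbits. Hence both operators vanish.
\end{proof}

The third lemma is commutative. Let $\gamma$ be an indeterminate and $\mathsf k=\Q(\gamma,\ua,\ub,x,y)$. In the polynomial ring $\mathsf k[\tau,\sigma]$ put $\hat B(z)=(1-z)B(z)$, $u_i=\hat B(\tau_i)/x_i$, $v_j=A(\sigma_j)y_j$, and
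\[
f_k=\sum_i\tau_i^ku_i-\sum_j\sigma_j^kv_j,\qquad g_k=\sum_i\tau_i^ku_i^2-\sum_j\sigma_j^kv_j^2 .
\]
The group $S_n$ acts on this ring by permuting the pairs $(x_i,\tau_i)$. For a point $(\tau,\sigma)$ over $\overline{\mathsf k}$ and $c\in\overline{\mathsf k}$, write $I_c=\{i:\tau_i=c\}$ and $J_c=\{j:\sigma_j=c\}$.

\begin{lemma}\label{lem:points}
Let $\mathfrak a$ be the ideal generated by $\sum\tau_i-\sum\sigma_j$, the $f_k$ with $k\ge0$, and the $g_k$ with $k\ge1$. Then $\mathsf k[\tau,\sigma]/\mathfrak a$ is a product of $n!$ fields of degree $N^n$ over $\mathsf k$, and $S_n$ permutes the factors transitively.
\end{lemma}
\begin{proof}
At a zero of $\mathfrak a$, the Vandermonde determinant gives
\[
\hat B(c)\sum_{I_c}x_i^{-1}=A(c)\sum_{J_c}y_j\quad\text{for all }c,\qquad
\hat B(c)^2\sum_{I_c}x_i^{-2}=A(c)^2\sum_{J_c}y_j^2\quad\text{for }c\neq0 .
\]
Since $A(0)=\hat B(0)=1$, the sets $I_0$ and $J_0$ are empty. Let $c\neq0$ and $A(c)\hat B(c)\neq0$. Then either $I_c$ and $J_c$ are both empty, or both are nonempty and
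\[
\Bigl(\sum_{I_c}x_i^{-1}\Bigr)^2\Big/\sum_{I_c}x_i^{-2}=\Bigl(\sum_{J_c}y_j\Bigr)^2\Big/\sum_{J_c}y_j^2 .
\]
As $x$ and $y$ are independent, this forces $|I_c|=|J_c|=1$. If $\hat B(c)=0$ then $J_c=\emptyset$, and if $A(c)=0$ then $I_c=\emptyset$. So the unmatched $\tau_i$ lie in $\{1,1/b_1,\dots,1/b_s\}$, and there are equally many unmatched $\sigma_j$, which lie in $\{1/a_1,\dots,1/a_r\}$. The equation $\sum\tau_i=\sum\sigma_j$ shows that there are none. Hence the $\tau_i$ are distinct, the $u_i$ are nonzero, and for a unique $w\in S_n$,
\begin{equation}\label{eq:Zw}
\sigma_{w(i)}=\tau_i,\qquad \hat B(\tau_i)=x_iy_{w(i)}A(\tau_i)\qquad(1\le i\le n).
\end{equation}
Conversely, \eqref{eq:Zw} implies the equations of $\mathfrak a$. Since $\hat B/A$ is a rational function of degree $N$, the equations \eqref{eq:Zw} define the field $\Q(\gamma,\ua,\ub,y,\tau)$, of degree $N^n$ over $\mathsf k$. The action of $S_n$ on these fields is transitive.

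It remains to show that $\mathfrak a$ is radical. At a point \eqref{eq:Zw}, a tangent vector satisfies
\[
\sum_i\Bigl(\tau_i^k\,(du_i-dv_{w(i)})+k\tau_i^{k-1}u_i\,(d\tau_i-d\sigma_{w(i)})\Bigr)=0\qquad(0\le k<2n).
\]
The confluent Vandermonde determinant gives $d\tau_i=d\sigma_{w(i)}$ and $du_i=dv_{w(i)}$. The root $\tau_i$ of $\hat B-x_iy_{w(i)}A$ is simple, so $d\tau_i=0$.
\end{proof}

\subsection{The annihilator}
\begin{maintheorem}\label{thm:A}
Let the parameters be generic.
\begin{enumerate}
\item $\Phi(x,y)$ is the unique $F\in K[[x,y]]$ with $F(0,0)=1$, $\mathcal AF=0$ and $D_1^{(x)}F=D_1^{(y)}F$.
\item The two operators $\mathcal A$ and $D_1^{(x)}-D_1^{(y)}$ generate $\Ann\Phi(x,y)$, and $\rank\Phi(x,y)=n!\,N^n$.
\end{enumerate}
\end{maintheorem}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:diag} and \cite[Theorem~A]{Chen}. For (2), let $\J$ be the left ideal generated by the two operators and let $\J'=\Ann\Phi(x,y)\supseteq\J$. Since $\mathcal A_{k+1}=[\square^{(y)}-\square^{(x)},\mathcal A_k]$, all $\mathcal A_k$ lie in $\J$.

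\emph{Step 1: the classical limit.} Write $t=1+(q-1)\gamma$, and let $\OO$ be the localization of $\Q[q,\gamma,\ua,\ub,x,y]$ at the prime $(q-1)$. It is a discrete valuation ring with fraction field $K(x,y)$ and residue field $\mathsf k$. The ring $\D_\OO=\OO[\tau,\sigma]$ reduces modulo $q-1$ to the commutative ring $\mathsf k[\tau,\sigma]$. The operation $[\cdot,\cdot]/(q-1)$ reduces to a Poisson bracket, with $\{\tau_i,x_i\}=\tau_ix_i$ and $\{\sigma_j,y_j\}=\sigma_jy_j$.

The operator $D_l$ reduces to $e_l(\tau)$. So $\ad_\square$ preserves $\D_\OO$, raises orders by at most one, and reduces to $\{\sum\tau_i,\cdot\}$. Consequently $(1-q)\mathcal L_k^{(x)}$ has order at most $s+1+k$ and reduces to $\sum\tau_i^ku_i$. Likewise $(1-q)\mathcal R_k^{(y)}$ has order at most $r+k$ and reduces to $\sum\sigma_j^kv_j$.

Let $\overline\J\subseteq\overline{\J'}$ be the reductions of $\J\cap\D_\OO$ and $\J'\cap\D_\OO$. The ideal $\overline\J$ contains $\sum\tau_i-\sum\sigma_j$ and all $f_k$, and it is closed under the bracket. Since $\{f_k,f_0\}=-kg_k$, we obtain $\mathfrak a\subseteq\overline\J$.

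\emph{Step 2: finiteness.} By Lemma~\ref{lem:CH}, the ideal $\J\cap\D_\OO$ contains $1-q$ times each of
\[
\sum_lZ_l^{(x)}\mathcal R^{(y)}_{k+n-l},\qquad \sum_lq^{-l}Z_l^{(y)}\mathcal L^{(x)}_{k+n-l},\qquad \mathcal A_k .
\]
Their orders are at most $r+n+k$, $s+1+n+k$ and $N+k$. Up to nonzero constants, the parts of these degrees in their reductions are
\[
\sum_jy_j\sigma_j^{r+k}\prod_i(\sigma_j-\tau_i),\qquad
\sum_i\frac{\tau_i^{s+1+k}}{x_i}\prod_j(\tau_i-\sigma_j),\qquad
\beta\sum_i\frac{\tau_i^{N+k}}{x_i}-\alpha\sum_jy_j\sigma_j^{N+k},
\]
where $\alpha,\beta\in\Q(\ua,\ub)$ are not both zero. Consider a common zero of these forms, and let $c\neq0$. By the first two families, $I_c$ and $J_c$ are empty or nonempty together. By the third, $\beta\sum_{I_c}x_i^{-1}=\alpha\sum_{J_c}y_j$, so they are empty. Thus the origin is the only common zero, and the forms generate an ideal containing all monomials of large degree $d$.

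Apply Nakayama's lemma to the finitely generated $\OO$-module of operators of order $\le d$ modulo those of order $<d$. It shows that, for large $d$, every operator of order $d$ in $\D_\OO$ is congruent modulo $\J\cap\D_\OO$ to one of lower order. Hence $\D_\OO/(\J\cap\D_\OO)$ and $\D_\OO/(\J'\cap\D_\OO)$ are finitely generated over $\OO$. Being torsion-free, they are free. Therefore
\[
\dim_{K(x,y)}\D/\J=\dim_{\mathsf k}\mathsf k[\tau,\sigma]/\overline\J,\qquad
\dim_{K(x,y)}\D/\J'=\dim_{\mathsf k}\mathsf k[\tau,\sigma]/\overline{\J'} .
\]

\emph{Step 3: conclusion.} As $\Phi(x,y)$ is nonzero and symmetric in $x$, the ideal $\overline{\J'}$ is proper and $S_n$-stable. It contains $\mathfrak a$, so it equals $\mathfrak a$ by Lemma~\ref{lem:points}. Then $\overline\J=\mathfrak a$ as well. Both dimensions are $n!\,N^n$, and $\J=\J'$.
\end{proof}

\section{One alphabet}\label{sec:one}
In this section the parameters are admissible, $\Phi=\Phi(x)$, and $\I\subset\D$ is the left ideal generated by the entries $\E_i$ of \eqref{eq:system}. Permutations of the variables permute the $\E_i$. By Lemma~\ref{lem:lax}, an $S_n$-invariant element $F$ of a $\D\rtimes S_n$-module satisfies $\E F=0$ if and only if
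\begin{equation}\label{eq:Y}
B_n(Y_n/q)F=A(Y_n/q)\,x_nF .
\end{equation}
For example, if $(r,s)=(1,0)$ then $\E_i=1-\tau_i-x_i(1-a_1\tau_i)$. These are the equations of the product $\prod_i(a_1x_i;q)_\infty/(x_i;q)_\infty$.

\subsection{The characterization}
\begin{lemma}\label{lem:indicial}
In the region $x_1\gg\dots\gg x_n$ we have
\[
\E_i=\iota_i(\tau_i,\dots,\tau_n)+\sum_{\kappa\neq0}x^\kappa p_{i,\kappa}(\tau),
\]
where $\iota_i$ and $p_{i,\kappa}$ are polynomials, and the following hold.
\begin{enumerate}
\item Each $x^\kappa$ is a monomial in $x_1$ and the ratios $x_{k+1}/x_k$. If $i\ge2$, it is a monomial in $x_2$ and these ratios.
\item If $\mu\in\N^n$ and $\mu_i>0$, then $\iota_j(q^{\mu_j},\dots,q^{\mu_n})\neq0$ for some $j\ge i$.
\end{enumerate}
\end{lemma}
\begin{proof}
All $C_{ij}$ lie in $\mathsf P$, and $C_{i1}\in(x_2/x_1)\mathsf P$ for $i\ge2$. Hence the coefficients of $(L^k)_{i1}$ lie in $(x_2/x_1)\mathsf P$ for $i\ge2$. This gives (1). It also shows that $\iota=B_n(L^0)\one$, where $L^0$ is the constant term of $L$. With $z_j=q^{-1}\theta^{j-1}\tau_j$, the matrix $L^0$ is upper triangular, and
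\[
L^0_{jj}=z_j,\qquad L^0_{jk}=(\theta-1)\theta^{k-j-1}z_j\quad(k>j).
\]

Put $\tau_j=q^{\mu_j}$. Back substitution shows that the entries of $v=(1-uL^0)^{-1}\one$ are
\[
v_j=1+\frac{uz_j}{1-uz_j}\prod_{k>j}\frac{\theta-uz_k}{1-uz_k} .
\]
Suppose that $\iota_j=0$ for all $j\ge i$. By triangularity, $B_n(1/u)v_j$ is then a Laurent polynomial in $u$ for each $j\ge i$. So either $B_n(z_j)=0$, or $v_j$ has no pole at $1/z_j$, in which case $z_k=\theta z_j$ for some $k>j$. Iterating from $j=i$, we find $B_n(\theta^mz_i)=0$ for some $0\le m\le n-i$. Thus one of $b_0,\dots,b_s$ equals $q^{1-\mu_i}t^{i+m-1}$, contrary to admissibility.
\end{proof}

\begin{maintheorem}\label{thm:B}
For all admissible parameters, $\hyp(\ua;\ub;x)$ is the unique $F\in K[[x]]$ with $F(0)=1$ and $\E_1F=\dots=\E_nF=0$.
\end{maintheorem}
\begin{proof}
For existence we may take the parameters generic. Define $\Gamma$ on $K[[x]]$ by $\Gamma E_\eta=\frac{(\ua)_{\eta^+}}{(\ub)_{\eta^+}}E_\eta$. Then $\Gamma$ commutes with $Y_n$, and $\Phi=\Gamma\Phi_0$, where $\Phi_0={}_0\Phi_0(x)=\prod_i(x_i;q)_\infty^{-1}$ by \cite{MacII}.

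The operator $\Theta$ adds to $\eta^+$ the box $(i,j)$ with $j=\eta_1+1$ and $i=1+\#\{k:\eta_k>\eta_1\}$. For this box, $q^{j-1}t^{1-i}$ is the eigenvalue of $Y_1$ on $E_\eta$. By \eqref{eq:theta} it is also the eigenvalue of $Y_n/q$ on $\Theta E_\eta$. Hence
\[
B(Y_n/q)\,\Gamma\,\Theta=A(Y_n/q)\,\Theta\,\Gamma .
\]
On symmetric series $t^{n-1}Y_n=\tau_n$ and $t^{n-1}\Theta=x_n$. So $\tau_n\Phi_0=(1-x_n)\Phi_0$ can be written as $(1-t^{n-1}Y_n)\Phi_0=t^{n-1}\Theta\Phi_0$. Applying $B(Y_n/q)\Gamma$ gives \eqref{eq:Y} for $\Phi$.

For uniqueness, let $F=\sum F_\mu x^\mu$ be a solution, and give $x^\mu$ the height $\sum_kk\mu_k$. Every $x^\kappa$ in Lemma~\ref{lem:indicial} has positive height. For $\mu\neq0$ choose $j$ with $\iota_j(q^\mu)\neq0$. The coefficient of $x^\mu$ in $\E_jF=0$ then expresses $F_\mu$ through coefficients of smaller height.
\end{proof}

\subsection{An upper bound for the rank}
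\begin{prop}\label{prop:upper}
The module $M=\D/\I$ has dimension at most $N^n$ over $K(x)$.
\end{prop}
\begin{proof}
The ideal $\I$ is $S_n$-stable, so $M$ is a $\D\rtimes S_n$-module, and the class $e$ of $1$ is invariant and satisfies \eqref{eq:Y}. Let $V$ be the $K$-span of the $Y^\mu e$ with $0\le\mu_i<N$, and let $W=K(x)V$. By \eqref{eq:bern}, $T_iV=V$. Since $s_i=1+\frac{x_i-x_{i+1}}{tx_i-x_{i+1}}(T_i-t)$, the space $W$ is $S_n$-stable. It suffices to show that $\omega V\subseteq W$, for then $W$ is stable under all $\tau_i$ and $W=M$.

Let $U$ be the image of $\omega V$ in $M/W$, and let $g$ run over the monomials in $n-1$ variables with all exponents less than $N$. We have
\[
\omega=Y_nT_{n-1}\cdots T_1=t^{n-1}T_{n-1}^{-1}\cdots T_1^{-1}Y_1 .
\]
By the first expression, $U$ is spanned over $K$ by the classes $u_g$ of $Y_n^Ng(Y_1,\dots,Y_{n-1})e$. By the second, it is also spanned by the classes $u'_g$ of $\omega Y_1^{N-1}g(Y_2,\dots,Y_n)e$. Now multiply \eqref{eq:Y} by $g(Y_1,\dots,Y_{n-1})$, and use $x_ne=t^{n-1}\Theta e$ and \eqref{eq:theta}:
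\[
g(Y_1,\dots,Y_{n-1})B_n(Y_n/q)\,e=t^{n-1}x_nT_{n-1}^{-1}\cdots T_1^{-1}A(Y_1)\,g(Y_2,\dots,Y_n)\,e .
\]
Modulo $W$ this reads $\beta u_g=\alpha x_nu'_g$, where $\alpha$ and $\beta$ are the coefficients of $z^N$ in $A(z)$ and $B_n(z/q)$. If $\beta=0$, then $\alpha\neq0$ and so $U=0$. Otherwise the column $u=(u_g)$ satisfies $(1-x_nS)u=0$ for a matrix $S$ over $K$. As $\det(1-x_nS)$ is invertible, again $U=0$.
\end{proof}

\subsection{Linear independence}
In this subsection the parameters are nondegenerate. We shall bound $\rank\Phi$ from below by induction on $n$, letting $x_1$ tend to infinity. Consider the following series in the $n-1$ variables $x'$:
\[
\Phi^{(0)}=\hyp(\ua/t;\ub/t;x'),\qquad
\Phi^{(l)}=\hyp(a_1/t,\dots,a_l,\dots,a_r/t;\ub/t;x')\quad(1\le l\le r).
\]
In $\Phi^{(l)}$, every parameter except $a_l$ is divided by $t$. If $u$ is regular for $n$ variables, then $u$ and $u/t$ are regular for $n-1$ variables. So all these series have nondegenerate parameters. For $n=1$ they are equal to $1$.

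The restriction of $\Phi$ to $x'=0$ is the series $\phi(x_1)$ of \eqref{eq:phi}. Its coefficients are nonzero, and for $m\ge j$ they satisfy
\[
\frac{c_{m-j}}{c_m}=R_j(q^m),\qquad R_j(z)=\prod_{k=1}^j\frac{B_1(zq^{-k})}{A(zq^{-k})},\qquad B_1(z)=(1-qz)B(z).
\]

\begin{lemma}\label{lem:one}
If $h=\sum_{j=d_0}^dx_1^jh_j(\tau_1)$ annihilates $\phi$, where $h_j\in K[z]$, then $A$ divides $h_d$.
\end{lemma}
\begin{proof}
We may take $d_0=0$ and use induction on $d$. The coefficient of $x_1^m$ in $h\phi$ vanishes for all large $m$, so $\sum_jh_j(zq^{-j})R_j(z)=0$. For $d=0$ this gives $h_0=0$.

For $d\ge1$ it shows that $B_1(z/q)$ divides $h_0(z)\prod_{k=1}^dA(zq^{-k})$. The last product does not vanish at $z=q/b_j$ for $j\ge1$, since the $b_j/a_i$ are regular. If $1$ is not among these points, then it is a simple root of $B_1(z/q)$, and $h_0(1)=0$ because $h\phi$ has zero constant term. In either case $h_0(z)=g(z)B_1(z/q)$ for a polynomial $g$. Subtract $g(\tau_1)\bigl(B_1(\tau_1/q)-x_1A(\tau_1)\bigr)$ from $h$. This removes $h_0$ and changes $h_1$ by a multiple of $A$, so the induction hypothesis applies.
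\end{proof}

\begin{lemma}\label{lem:infty}
There is a power series $\overline\Phi$ in $x'$, with coefficients in $K[z]/(A)$, having the following properties.
\begin{enumerate}
\item Suppose $h=\sum_{j\le d}x_1^jh_j(\tau_1)$ annihilates $\Phi$, where the sum is finite and $h_j(z)$ is a polynomial in $z$, $x'$ and $\tau_2,\dots,\tau_n$. Then $h_d(z)\overline\Phi=0$.
\item For $1\le l\le r$, the value of $\overline\Phi$ at $z=1/a_l$ is $\Phi^{(l)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Phi=\sum_\nu\phi_\nu(x_1)x_2^{\nu_2}\cdots x_n^{\nu_n}$, so that $\phi_0=\phi$. Let $\mathcal W=K[x_1^{-1}][\tau_1]$. We claim that $\phi_\nu\in\mathcal W\phi$, and argue by induction on the height $\sum_k(k-1)\nu_k$. For $\nu\neq0$, Lemma~\ref{lem:indicial} provides $j\ge2$ with $\iota_j(q^\nu)\neq0$. The monomials $x^\kappa$ in $\E_j$ have positive height and nonpositive degree in $x_1$, and there are finitely many of each height. So $\E_j\Phi=0$ expresses $\phi_\nu$ as a $\mathcal W$-combination of coefficients of smaller height. This proves the claim.

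By Lemma~\ref{lem:one}, the rule $\sum_{j\ge0}x_1^{-j}w_j(\tau_1)\phi\mapsto w_0(z)$ defines a linear map $\mathcal W\phi\to K[z]/(A)$. It turns $\tau_1$ into $z$ and $x_1^{-1}$ into $0$. Let $\overline\Phi$ be the result of applying it to all $\phi_\nu$. Applying it to $x_1^{-d}h\Phi=0$ gives (1).

For (2), let $L'$ and $X'$ be the matrices $L$ and $X$ in the variables $x'$. As $x_1\to\infty$, for $i,j\ge2$,
\[
L_{11}=q^{-1}\tau_1+O(x_1^{-1}),\qquad L_{1j}=O(1),\qquad L_{ij}=\theta L'_{ij}+O(x_1^{-1}),
\]
\[
L_{i1}=(1-\theta)\,x_1^{-1}(L'X'\one)_i+O(x_1^{-2}).
\]
In the last formula we used $(L'X'\one)_i=q^{-1}\tau_i\circ x_i$, from Lemma~\ref{lem:lax}. Since $q^{-1}\tau_1x_1=x_1\tau_1$, the column of entries $2,\dots,n$ of $L^kX\one$ tends to
\[
\Bigl(w^k+(t-1)w\sum_{p+p'=k-1}w^p\tau_1^{p'}\Bigr)X'\one,\qquad w=\theta L' .
\]
The corresponding column of $L^k\one$ tends to $w^k\one$. Therefore $(\E_2,\dots,\E_n)$ tends to
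\[
B_n(w)\one-\Bigl(A(w)+(t-1)w\,\frac{A(w)-A(\tau_1)}{w-\tau_1}\Bigr)X'\one .
\]
At $\tau_1=1/a_l$ the polynomial in parentheses is $A(w)(1-a_ltw)/(1-a_lw)$. As $b_0/t=qt^{n-2}$, the limit is then the system \eqref{eq:system} of $\Phi^{(l)}$. Clear denominators and apply (1): the value of $\overline\Phi$ at $1/a_l$ solves this system. It has constant term $1$, so it equals $\Phi^{(l)}$ by Theorem~\ref{thm:B}.
\end{proof}

When $r<N$, the roots of $A$ do not account for all the behaviour at infinity. The next lemma supplies the rest.

\begin{lemma}\label{lem:confluent}
Suppose $r<N$, and write $\Phi=\sum_mx_1^m\Phi_m(x')$. There is a series $\varphi(z)\in K(z)[[x']]$, with coefficients finite at $z=\infty$ and $\varphi(\infty)=\Phi^{(0)}$, such that each coefficient of $\Phi_m/c_m$ equals that of $\varphi(q^m)$ for all large $m$.
\end{lemma}
\begin{proof}
Fix $\mu\in\mathcal P_{n-1}$, let $m>\mu_1$, and put $z=q^m$. By \eqref{eq:branch}, the coefficient of $P_\mu(x')$ in $\Phi_m/c_m$ is a sum over $\lambda=(m+l,\kappa)$, where $\mu/\kappa$ is a horizontal strip and $l=|\mu|-|\kappa|$. Let $\kappa'$ be the conjugate of $\kappa$. Separating the first row of $\lambda$, the term indexed by $\kappa$ is
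\[
\frac{c_{m+l}}{c_m}\cdot\frac{(\ua/t)_\kappa}{(\ub/t)_\kappa}\frac{t^{n(\kappa)}}{c'_\kappa}\cdot
\Bigl(t^{|\kappa|}\prod_{j=1}^{\kappa_1}\frac{1-zq^{l-j+1}}{1-zq^{l-j+1}t^{\kappa'_j}}\Bigr)\cdot\psi_{\lambda/\mu} .
\]
Each factor is a rational function of $z$. The first has degree $-(N-r)l$, the third tends to $1$ at infinity, and $\psi_{\lambda/\mu}$ is finite there. So only $l=0$ contributes at $z=\infty$. In that case $\kappa=\mu$, the strip $\lambda/\mu$ meets every column of $\mu$, and $\psi_{\lambda/\mu}=1$.
\end{proof}

\begin{prop}\label{prop:indep}
For nondegenerate parameters, the $N^n$ series $\tau^\mu\Phi$ with $0\le\mu_i<N$ are linearly independent over $K(x)$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\mathcal V$ be the space of operators in $x'$ with polynomial coefficients and degree less than $N$ in each of $\tau_2,\dots,\tau_n$. By induction, no nonzero element of $\mathcal V$ annihilates any of $\Phi^{(0)},\dots,\Phi^{(r)}$. Suppose that $h\Phi=0$, where
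\[
h=\sum_{j=0}^d\sum_{k<N}x_1^j\tau_1^kh_{jk},\qquad h_{jk}\in\mathcal V .
\]
Assume that some $h_{dk}$ is nonzero, and let $k_0$ be the largest such $k$.

Suppose first that $k_0\ge r$, so that $r<N$. The coefficient of $x_1^m$ in $h\Phi$ and Lemma~\ref{lem:confluent} give
\[
\sum_{j,k}(zq^{-j})^kR_j(z)\,h_{jk}\,\varphi(zq^{-j})=0 .
\]
The function $z^kR_j(z)$ has degree $k+(N-r)j$. For $j<d$ this is at most $(N-r)d+r-1$. So the term $(d,k_0)$ alone dominates at $z=\infty$, and $h_{dk_0}\Phi^{(0)}=0$. This is a contradiction.

Now suppose that $k_0<r$. Put $\pi_l=(1-a_1z)\cdots(1-a_lz)$ and write $\sum_kz^kh_{dk}=\sum_{l=1}^r\pi_{l-1}g_l$ with $g_l\in\mathcal V$. By Lemma~\ref{lem:infty}(1), this operator annihilates $\overline\Phi$. Take the least $l$ with $g_l\neq0$ and reduce modulo $\pi_l$. We get $\pi_{l-1}g_l\overline\Phi\equiv0$, so $g_l\overline\Phi$ vanishes at $z=1/a_l$. By Lemma~\ref{lem:infty}(2), $g_l\Phi^{(l)}=0$, again a contradiction.
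\end{proof}

\subsection{Degenerate parameters}
\begin{prop}\label{prop:deg}
If $N\ge2$ and the parameters are admissible but not nondegenerate, then $\rank\Phi<N^n$.
\end{prop}
\begin{proof}
We make two remarks. First, let $F$ be a series with coefficients in the local ring $K[\epsilon]_{(\epsilon)}$. Then $\rank F|_{\epsilon=0}\le\rank F$. Indeed, a linear relation among shifts of $F$ can be scaled so that its coefficients lie in $K[\epsilon,x]$ and are not all divisible by $\epsilon$. So it is enough to prove the bound after a deformation of the parameters.

Second, suppose that $s\ge1$, and that $b_1$ has been deformed to an element transcendental over $K$ while $q,t,b_2,\dots,b_s\in K$. Put $c=b_0/b_1$, and adjoin an $S_n$-invariant symbol $\chi$ with $\tau_i\chi=c\chi$. Then $Y_i(\chi F)=c\chi Y_iF$, and
\[
\Psi=\chi\cdot\hyp(c\ua;\,cb_0,cb_2,\dots,cb_s;\,x)
\]
has admissible parameters. Since $cb_1=b_0$, Theorem~\ref{thm:B} shows that $\Psi$ satisfies \eqref{eq:Y}. Thus $e\mapsto\Psi$ defines a nonzero homomorphism of $\D\rtimes S_n$-modules on $M$.

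After renumbering, there are two cases. In both, $k\ge0$ and $0\le m\le n-1$.

\emph{Case 1: $a_1=q^{-k}t^m$.} If $s=0$, then $r\ge2$, and we may insert a parameter $b_1=0$ without changing $\Phi$ or $N$. Now replace $b_1$ by $b_1+\epsilon$. Only partitions with $\lambda_n\le k$ occur in $\Phi$. So by \eqref{eq:GY}, $\Phi$ is annihilated by
\[
G(Y)=\prod_{i=1}^n\prod_{l=0}^k(1-q^{-l}t^{n-1}Y_i).
\]
On the other hand, the constant term of $\chi^{-1}G(Y)\Psi$ is $G(c,c/t,\dots,c/t^{n-1})\neq0$. Hence $G(Y)e$ is a nonzero element of the kernel of $M\to\D\Phi$. By Proposition~\ref{prop:upper}, $\rank\Phi<N^n$.

\emph{Case 2: $b_1/a_1=q^{-k}t^m$.} Multiply both $a_1$ and $b_1$ by $1+\epsilon$. Let $\Phi'$, $\Psi'$, $M'$ and $e'$ be the objects obtained on replacing $a_1$ by $a'=q^{-k-1}a_1=q^{-1}t^{-m}b_1$. Put
\[
G(Y)=\prod_{i=1}^n\prod_{l=0}^k(1-a'q^lY_i).
\]
We have $(uq)_\lambda/(u)_\lambda=\prod_i(1-uq^{\lambda_i}t^{1-i})/(1-ut^{1-i})$. So $G(Y)\Phi'$ is a nonzero multiple of $\Phi$, and $\D\Phi$ is a quotient of $\D\,G(Y)e'\subseteq M'$.

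Since $ca'=t^{n-1-m}$, only partitions with $\lambda_{n-m}=0$ occur in $\Psi'$. By \eqref{eq:GY}, the factor $\prod_i(1-ca'Y_i)$ of $G(cY)$ kills every such $P_\lambda$. Thus $G(Y)\Psi'=0$, and $\D\,G(Y)e'$ is a proper submodule of $M'$. By Proposition~\ref{prop:upper}, $\rank\Phi<N^n$.
\end{proof}

\subsection{The annihilator}
\begin{maintheorem}\label{thm:C}
Let the parameters be admissible.
\begin{enumerate}
\item The system $\E_1,\dots,\E_n$ has rank $N^n$.
\item If $N=1$, then $\E_1,\dots,\E_n$ generate $\Ann\Phi(x)$. If $N\ge2$, they generate $\Ann\Phi(x)$ if and only if
\[
(a_i)_\lambda\neq0\quad\text{and}\quad(b_j/a_i)_\lambda\neq0\qquad(1\le i\le r,\ 1\le j\le s,\ \lambda\in\mathcal P_n).
\]
In that case the $\tau^\mu\Phi(x)$ with $0\le\mu_i<N$ form a basis of $\D\,\Phi(x)$.
\end{enumerate}
\end{maintheorem}
\begin{proof}
By Theorem~\ref{thm:B} there is a surjection $M\to\D\Phi$. For nondegenerate parameters, Propositions~\ref{prop:upper} and~\ref{prop:indep} show that it is an isomorphism, that $\dim M=N^n$, and that the stated series form a basis.

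For arbitrary admissible parameters, replace each $a_i$ by $(1+\epsilon)a_i$. The new parameters are nondegenerate over $K(\epsilon)$. Let $\OO$ be the localization of $K[\epsilon,x]$ at $(\epsilon)$, and let $M_\OO$ be the quotient of $\OO[\tau]$ by the left ideal that the deformed $\E_i$ generate. The proof of Proposition~\ref{prop:upper} applies to $M_\OO$, with $V$ the span over $K[\epsilon]_{(\epsilon)}$. Indeed, it divides only by $tx_i-x_{i+1}$, by $\det(1-x_nS)$, and by a nonzero $\alpha$ or $\beta$, and these are units of $\OO$. So $M_\OO$ is generated by $N^n$ elements over the discrete valuation ring $\OO$. Its generic fibre has dimension $N^n$, so it is free of that rank. Hence $M=M_\OO/\epsilon M_\OO$ has dimension $N^n$, which is (1).

By (1), $\I=\Ann\Phi$ if and only if $\rank\Phi=N^n$. For $N=1$ this holds because $\Phi\neq0$. For $N\ge2$ it is decided by Propositions~\ref{prop:indep} and~\ref{prop:deg}.
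\end{proof}

In particular, for generic parameters, the $n$-variable operators in \cite[Theorems~B and~C]{Chen} are left $\D$-combinations of $\E_1,\dots,\E_n$.

\section{Related results}\label{sec:related}
\subsection{The Jack limit}
The operators of \cite{Chen} do not degenerate to those of the Jack case, but the system \eqref{eq:system} has a direct limit. Put $t=q^k$. Then $L=1+(q-1)\Lambda+O((q-1)^2)$, where
\[
\Lambda_{ii}=x_i\partial_i-1+k\sum_{j\neq i}\frac{x_j}{x_i-x_j},\qquad \Lambda_{ij}=\frac{kx_i}{x_j-x_i}\quad(i\neq j).
\]
Replace $a_i,b_j,x$ by $q^{a_i},q^{b_j},(1-q)^{s+1-r}x$. As $q\to1$, the column $(1-q)^{-s-1}\E$ tends to
\[
(\Lambda+1+k(n-1))\prod_{j=1}^s(\Lambda+b_j)\one-\prod_{i=1}^r(\Lambda+a_i)X\one .
\]
For ${}_2F_1(a,b;c;x)$, its $i$-th entry is $x_i$ times
\[
x_i(1-x_i)\partial_i^2+(c-(a+b+1)x_i)\partial_i-ab+k\sum_{j\neq i}\frac{x_j}{x_i-x_j}\bigl((1-x_i)\partial_i-(1-x_j)\partial_j\bigr).
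\]
This is the system of \cite{Mui,Yan,Kan93}.

\subsection{Kaneko's series}
Kaneko's series are obtained from Macdonald's by inverting $q,t,\ua,\ub$ and rescaling $x$ \cite[\S5.2]{Chen}. This inversion preserves admissibility and nondegeneracy. So all three theorems carry over, with the inverse shifts in place of $\tau_i$ and $\sigma_j$.

\subsection{What is left open}
Theorem~\ref{thm:A} is proved only for generic parameters; we do not know the exact exceptional set for two alphabets. For degenerate parameters in one alphabet, we have shown that the rank of $\Phi(x)$ drops, but we have not computed it.

\end{document}
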